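\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Smallest contagious sets in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guggiola and Semerjian conjectured that the smallest contagious set for bootstrap percolation has asymptotic density $1/6$ in a random $5$-regular graph with threshold $3$, and $1/4$ in a random $6$-regular graph with threshold $4$. We disprove both conjectures: the densities are at least $0.176$ and $0.2527$. We also show that both predictions are correct at the level of expectations. This follows from an explicit large deviation rate for the probability that a given set is contagious. Our tool is an exploration process, resembling the half-edge coalescent of Addario-Berry and Barrett, in which each vertex carries several root half-edges. Finally, we prove that a bounded time horizon changes the optimal density by an arbitrarily small amount, as Guggiola and Semerjian also conjectured.
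\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d\ge3$ and $2\le\ell\le d-1$, and put $r=d-\ell$. Let $G$ be a $d$-regular graph with vertex set $[n]=\{1,\dots,n\}$. Loops and multiple edges are allowed unless we call $G$ \emph{simple}. Declare the vertices of a set $S\subset[n]$, the \emph{seeds}, to be active. In each round, every vertex joined by at least $\ell$ edges to active vertices becomes active. The set $S$ is \emph{contagious} if all vertices eventually become active, or equivalently if $G-S$ has an empty $(r+1)$-core. Let $m(G)$ be the least size of a contagious set, and let $m(G,T)$ be the least size of a set which activates all vertices within $T$ rounds.

We write $G_n$ for a uniformly random simple $d$-regular graph on $[n]$. Limits are taken along integers $n$ with $dn$ even, and \emph{whp} means with probability tending to one. Logarithms are natural, and $H(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$.

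An edge count \cite{DR} shows that every $d$-regular graph satisfies
\begin{equation}\label{eq:counting}
m(G)\ge\theta_*n,\qquad\text{where }\theta_*=\frac{\ell-r}{2\ell}.
\end{equation}
For $G_n$ this bound is asymptotically attained when $(d,\ell)=(3,2)$ \cite{BWZ} and when $(d,\ell)=(4,3)$ \cite{D4}. On the basis of the cavity method, Guggiola and Semerjian \cite{GS} conjectured that it is also attained when $(d,\ell)=(5,3)$ and when $(d,\ell)=(6,4)$, where $\theta_*$ equals $1/6$ and $1/4$ respectively. Our first theorem disproves these conjectures and shows that the two known cases are the only ones.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] If $(d,\ell)=(5,3)$ then whp $m(G_n)\ge0.176\,n$. If $(d,\ell)=(6,4)$ then whp $m(G_n)\ge0.2527\,n$.
\item[(b)] If $\ell>r$ and $(d,\ell)\notin\{(3,2),(4,3)\}$, then there is $\gamma>0$ such that whp $m(G_n)\ge(\theta_*+\gamma)n$.
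\end{enumerate}
\end{thm}

The second theorem identifies the sense in which the predictions are right. A \emph{profile} is a continuous, piecewise $C^1$ function $z:[0,Y]\to[0,\infty)$, for some $Y\in(0,\infty)$, with $z'\le-1$. Set
\[
I(z)=\int_0^Yz(y)\,dy,\qquad J(z)=\int_0^Yy^{\ell-1}z(y)^r\,dy,\qquad\beta=\ell\binom d\ell,
\]
and for $\theta\in(0,1)$ define
\[
\Lambda_\theta(z)=d\theta\log z(0)+(1-\theta)\log(\beta J(z))-\frac d2\log(2I(z)),\qquad\lambda(\theta)=\inf_z\Lambda_\theta(z),
\]
the infimum being over all profiles.

\begin{thm}\label{thm:ld}
Suppose that $r\ge2$, fix $\max(\theta_*,0)<\theta<1$, and let $S_n=[\lfloor\theta n\rfloor]$. Then
\[
\frac1n\log\p{S_n\text{ is contagious in }G_n}\to\lambda(\theta).
\]
For each fixed $g\ge3$, the limit is unchanged if the event also requires $G_n$ to have girth at least $g$. If $\ell>r$, then as $\theta\downarrow\theta_*$, the rate $\lambda(\theta)$ decreases to
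\[
\lambda_*=(1-\theta_*)\log\left[\frac r{2^\ell}\binom d\ell\Big(\frac{\ell-r}{\ell-1}\Big)^{\ell-1}\right].
\]
\end{thm}

The infimum is attained at an explicit profile; see Section~\ref{sec:ld}. By Theorem~\ref{thm:ld}, the expected number of contagious sets of size $\lfloor\theta n\rfloor$ is $\exp((H(\theta)+\lambda(\theta)+o(1))n)$. In the two conjectured cases,
\[
H(\theta_*)+\lambda_*=
\begin{cases}
\frac12\log\frac98=0.0588\ldots&\text{if }(d,\ell)=(5,3),\\[2pt]
\log4+\frac34\log\frac5{27}=0.1214\ldots&\text{if }(d,\ell)=(6,4).
\end{cases}
\]
So at densities just above the conjectured ones, the expected number of contagious sets is exponentially large, although whp there are none. The theorem also shows that, for $\ell>r\ge2$, there are $d$-regular graphs of arbitrarily large girth which come arbitrarily close to equality in \eqref{eq:counting}. Thus Theorem~\ref{thm:main} cannot be deduced from the local structure of $G_n$.

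The calculations in \cite{GS} are made with a fixed time horizon $T$, which is sent to infinity after $n$. The authors conjectured that the order of these limits does not matter. This is correct.

\begin{thm}\label{thm:time}
For every $\eps>0$ there is $T$ such that whp $m(G_n,T)\le m(G_n)+\eps n$.
\end{thm}

In particular, if $\mathbf E\,m(G_n,T)/n$ converges for every $T$, then $\mathbf E\,m(G_n)/n$ converges and the limits commute. We do not prove that these limits exist, and we do not determine the true densities in Theorem~\ref{thm:main}(a).

\subsection{Related work}
Balogh and Pittel \cite{BP} located the threshold for a random set of seeds to be contagious in $G_n$. Large deviations for bootstrap percolation have been established for Erd\H os--R\'enyi graphs of growing degree \cite{AK,TGL}. In bounded degree they have been studied by the cavity method \cite{ABDZ,GS}.

Smallest contagious sets in regular graphs of large degree are treated in \cite{CFKR}, and upper bounds from greedy algorithms are given in \cite{SPZ}. When $r=1$, the quantity $m(G)$ is the decycling number. That case of Theorem~\ref{thm:main}(b) is a first moment bound of the kind given in \cite{BWZ}, and is included for completeness. For $(d,\ell)=(5,3)$ and $(6,4)$ we know of no earlier lower bound better than \eqref{eq:counting}.

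Our terminology follows the work of Addario-Berry and Barrett \cite{AB}, who adapted Pitman's additive coalescent \cite{Pit} to the configuration model. They give each vertex a root half-edge and pair root half-edges one at a time. Counting the execution paths of this process yields the law of a graph weighted by its number of spanning trees. We do the same for graphs weighted by their number of contagious sets. When its choices are made uniformly, our process is the usual exploration for cores and bootstrap percolation \cite{BP,JL}. The isoperimetric estimate in Section~\ref{sec:sets} is the first moment calculation of Bollob\'as \cite{Bol88}; see also \cite{KW}. The proof of Theorem~\ref{thm:time} borrows a fragmentation argument of Janson and Thomason \cite{JT}.

\subsection{Overview of the proofs}
Section~\ref{sec:coal} defines a coalescent in which each vertex that is not a seed acquires $r$ root half-edges. Its complete execution paths correspond bijectively to the pairings in which $S$ is contagious. We attach increasing times to the steps and weight a step at time $y$ by $z(y)$. Every complete path then has the same total weight, while the sum over all paths is bounded by a product over vertices. This double count gives the upper bound in Theorem~\ref{thm:ld}. In Section~\ref{sec:ld} we find the profiles for which it loses only a subexponential factor.

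The coalescent also shows why the expectation is misleading. If $|S|$ is close to $\theta_*n$, then almost every root half-edge must be paired with a vertex activated later. The last $u$ vertices to be activated therefore span about $ru$ edges. In $G_n$, a small set of $u$ vertices spans little more than $u$ edges. These facts are compatible when $r=1$, but not when $r\ge2$. Once this is noticed, Theorem~\ref{thm:main}(a) needs only the tally of root half-edges in Proposition~\ref{prop:paths} and a classical estimate from Section~\ref{sec:sets}. We prove Theorems~\ref{thm:main} and~\ref{thm:time} in Section~\ref{sec:final}. Two technical proofs are deferred to the appendices.

\section{A coalescent with several root half-edges}\label{sec:coal}

\subsection{The process}
Attach $d$ half-edges to each vertex of $[n]$, fix an order on the half-edges, and write $M=dn/2$. Each of the $(2M-1)!!$ pairings of the half-edges defines a $d$-regular graph. Let $P_n$ be a uniformly random pairing. The probability that $P_n$ is simple is bounded away from zero, and conditionally on this event its graph is distributed as $G_n$ \cite{Bol80}. Upper bounds on probabilities therefore pass from $P_n$ to $G_n$ at the cost of a constant factor.

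\begin{framed}
\noindent\textbf{The threshold coalescent.} Initially the vertices of $S$ are active, and all their half-edges are \emph{root half-edges}.

\smallskip
\noindent\emph{One step.} Take the first unpaired root half-edge, and pair it with any other unpaired half-edge $h$.

If $h$ is a root half-edge, the step is \emph{wasted}. Otherwise $h$ belongs to an inactive vertex, which receives a \emph{hit}. On its $\ell$th hit a vertex becomes active, and its $r$ unpaired half-edges become root half-edges.

\smallskip
\noindent The process halts when no unpaired root half-edge remains.
\end{framed}

An \emph{execution path} is a possible sequence of steps. It is \emph{complete} if it pairs all the half-edges. When $r=1$, the hits among the vertices outside $S$ build a forest, as in \cite{AB}. For $U\subset[n]$, let $\partial U$ be the set of edges with exactly one end in $U$.

\begin{prop}\label{prop:paths}
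Fix $S\subset[n]$ and let $s=|S|$.
\begin{enumerate}
\item Complete execution paths are in bijection with the pairings in which $S$ is contagious.
\item In such a pairing, for every integer $0\le u\le n-s$ there is a set $U$ of $u$ vertices with
\begin{equation}\label{eq:tally}
2\ell s\ge(\ell-r)(n-u)+|\partial U|.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Given a pairing, run the process by always taking $h$ to be the partner of the current root half-edge. Each vertex activated along the way has $\ell$ edges to vertices activated before it. When the process halts, all half-edges at active vertices have been paired, so each inactive vertex has fewer than $\ell$ edges to active vertices. Hence the path is complete exactly when $S$ is contagious. A complete path determines its pairing, and is the path obtained from that pairing. This proves (1).

For (2), stop when exactly $u$ vertices are inactive, and let $U$ be the set of these vertices. Put $i=n-s-u$. So far $ds+ri$ root half-edges have been created, and $\ell i$ of them have been used for hits on vertices outside $U$. Every edge of $\partial U$ contains one of the others. Therefore
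\[
|\partial U|\le ds-(\ell-r)i=2\ell s-(\ell-r)(n-u).\qedhere
\]
\end{proof}

Taking $u=0$ in \eqref{eq:tally} recovers \eqref{eq:counting}.

\subsection{Counting execution paths}
The \emph{state} $\sigma$ of the process consists of the number $A$ of unpaired root half-edges, the set of inactive vertices, and the number $j_v<\ell$ of hits at each inactive vertex $v$. If $A\ge1$, there are $A-1$ choices of $h$ giving a wasted step and $d-j_v$ choices giving a hit at $v$. The number of ways to complete a path thus depends only on its state.

Given a profile $z$, define
\[
f_\ell=z^r,\qquad f_j(y)=(d-j)\int_y^Yf_{j+1}(t)\,dt\quad(0\le j<\ell),
\]
so that $f_0(0)=\beta J(z)$. Set
\[
V_\sigma(y)=z(y)^A\prod_{v\text{ inactive}}f_{j_v}(y).
\]
A hit at $v$ multiplies $V_\sigma$ by $f_{j_v+1}/(zf_{j_v})$; this includes the $\ell$th hit, since $f_\ell=z^r$. A wasted step multiplies $V_\sigma$ by $z^{-2}$. Suppose $A\ge1$, and let $\sum_{\sigma'}$ denote the sum over all choices of $h$, with $\sigma'$ the resulting state. Since $f_j'=-(d-j)f_{j+1}$, on $[0,Y)$ we have
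\begin{equation}\label{eq:key}
-V_\sigma'=z\sum_{\sigma'}V_{\sigma'}+R_\sigma V_\sigma,\qquad\text{where }R_\sigma=\frac{1+A(-z'-1)}z\ge0.
\end{equation}

\begin{prop}\label{prop:upper}
For every profile $z$ and every set $S$ of $s$ vertices,
\[
\p{S\text{ is contagious in }P_n}\le2\sqrt M\,\frac{z(0)^{ds}(\beta J(z))^{n-s}}{(2I(z))^M}.
\]
\end{prop}

\begin{proof}
Consider a state $\sigma$ with $2k$ unpaired half-edges, and let $C_\sigma$ be the number of ways to complete it. Put
\[
F_\sigma(y)=C_\sigma\int_{y<y_1<\dots<y_k<Y}\prod_{i=1}^kz(y_i)\,dy_i=\frac{C_\sigma}{k!}\Big(\int_y^Yz\Big)^k.
\]
We show by induction on $k$ that $F_\sigma\le V_\sigma$. If $k=0$, both sides equal $1$. If $k>0$ and $A=0$, then $F_\sigma=0$. Otherwise, splitting on the first step and using \eqref{eq:key},
\[
F_\sigma(y)=\int_y^Yz\sum_{\sigma'}F_{\sigma'}\le\int_y^Yz\sum_{\sigma'}V_{\sigma'}\le V_\sigma(y)-V_\sigma(Y)\le V_\sigma(y).
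\]
For the initial state and $y=0$, this says that the number of complete paths is at most $M!\,I(z)^{-M}z(0)^{ds}(\beta J(z))^{n-s}$. Now apply Proposition~\ref{prop:paths}(1) and the bounds
\begin{equation}\label{eq:stirling}
2^{-M}\le\frac{M!}{(2M-1)!!}=2^M\binom{2M}M^{-1}\le2\sqrt M\,2^{-M}.\qedhere
\end{equation}
\end{proof}

\section{Large deviations for contagion}\label{sec:ld}

In this section and in Appendix~\ref{app:tilt} we assume $r\ge2$. Write $\kappa=(\ell-1)/(r-1)$ and $\theta_+=\max(\theta_*,0)$.

The loss in Proposition~\ref{prop:upper} comes from $R_\sigma$. To make it small, we need $A$ to be small at all times when $z'<-1$. The drift of $A$ due to hits will be proportional to
\[
D(y)=(r-1)y^{\ell-1}z(y)^r-(\ell-1)\int_y^Yt^{\ell-2}z(t)^r\,dt,
\]
whose derivative is
\begin{equation}\label{eq:Dprime}
D'(y)=r(r-1)\,y^{\ell-2}z(y)^{r-1}\big(\kappa z(y)+yz'(y)\big).
\end{equation}

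First take $z(y)=1-y$ on $[0,1]$. Then $D(0)<0=D(1)$, and $D$ increases while $\kappa(1-y)>y$ and decreases afterwards. So $D$ has a unique zero $q\in(0,1)$, it is positive on $(q,1)$, and $\kappa(1-q)>q$. For $0<p\le q$, set $w=(1-q)(q/p)^\kappa$ and
\[
z_p(y)=\begin{cases}
w+p-y&\text{if }0\le y\le p,\\
w(p/y)^\kappa&\text{if }p\le y\le q,\\
1-y&\text{if }q\le y\le1.
\end{cases}
\]
On $(0,q]$ we have $\kappa z_p(y)/y\ge\kappa(1-q)/q>1$. Since $-z_p'=\kappa z_p/y$ on $(p,q)$, the function $z_p$ is a profile. Note that $z_q(y)=1-y$, and that $\Lambda_\theta(z_q)=0$ for all $\theta$.

\begin{lem}\label{lem:profile}
There is a continuous map $p\mapsto\theta(p)$ from $(0,q]$ to $(0,1)$, with $\limsup_{p\to0}\theta(p)\le\theta_+$, which has the following property. For $z=z_p$, the solution of
\begin{equation}\label{eq:ode}
a'=-\frac{2a}z+(1-\theta(p))\frac D{J(z)},\qquad a(0)=d\theta(p),
\end{equation}
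is non-negative on $[0,1)$, vanishes on $[p,q]$, and tends to zero as $y\to1$.
\end{lem}

\begin{proof}
By \eqref{eq:Dprime} and the choice of $q$, the function $D$ associated with $z_p$ is positive on $(q,1)$, zero on $[p,q]$, and negative on $[0,p)$. Hence
\[
b(y)=\frac{z(y)^2}{J(z)}\int_p^y\frac{D(t)}{z(t)^2}\,dt
\]
is non-negative and vanishes on $[p,q]$. Outside $[p,q]$ we have $z'=-1$, so $b'=-2b/z+D/J(z)$ throughout. Near $1$ we have $D=O(z^r)=O(z^2)$, so $b(y)\to0$. Thus $\theta(p)=b(0)/(d+b(0))$, which is continuous in $p$, and $a=(1-\theta(p))b$ satisfy \eqref{eq:ode}.

It remains to let $p\to0$. On $[0,p]$, \eqref{eq:Dprime} gives $-D(y)\le rz(0)^r(p^{\ell-1}-y^{\ell-1})$. Also, since $\ell-1-\kappa r=-\kappa$,
\[
J(z)\ge w^rp^\ell\Big(\frac1\ell+\int_1^{q/p}t^{-\kappa}\,dt\Big).
\]
Therefore
\[
b(0)\le\Big(\frac{w+p}w\Big)^{r+2}\,\frac{r(\ell-1)}{1+\ell\int_1^{q/p}t^{-\kappa}\,dt}.
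\]
As $p\to0$, the right side tends to $0$ if $\ell\le r$, and to $\ell-r$ if $\ell>r$. Since $(\ell-r)/(d+\ell-r)=\theta_*$, the result follows.
\end{proof}

For $S\subset[n]$ and $u\ge0$, let $\cA_u(S)$ be the set of pairings in which $S$ can be made contagious by adding at most $u$ vertices.

\begin{prop}\label{prop:tilt}
Fix $p\in(0,q]$. There is a function $\delta(\eps)$, tending to zero with $\eps$, such that for all small $\eps>0$, if $|S|=\lceil(\theta(p)+\eps)n\rceil$ and $n$ is large then
\[
\p{P_n\in\cA_{\eps n}(S)}\ge\exp\big((\Lambda_{\theta(p)}(z_p)-\delta(\eps))n\big).
\]
\end{prop}

\begin{prop}\label{prop:girth}
Fix $g\ge3$. There is $C$ such that for each fixed $0<\eps\le1/(2g)$, uniformly in $S$,
\[
\p{P_n\in\cA_{\eps n}(S)}\le e^{C\eps n}\,\p{P_n\in\cA_{5\eps n}(S),\ P_n\text{ has girth at least }g}+e^{-\omega(n)}.
\]
\end{prop}

These propositions are proved in Appendices~\ref{app:tilt} and~\ref{app:girth} respectively.

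\begin{proof}[Proof of Theorem~\ref{thm:ld}]
Proposition~\ref{prop:upper} shows that both upper limits are at most $\lambda(\theta)$. Let $\pi_n(\theta)$ be the probability that $G_n$ has girth at least $g$ and that $S_n$ is contagious. This is non-decreasing in $\theta$.

Fix $p$ with $\theta(p)<\theta$, fix a small $\eps$ with $\theta(p)+7\eps<\theta$, and let $S$ be as in Proposition~\ref{prop:tilt}. Pairings of girth at least $g$ are simple. By symmetry and a union bound over the added vertices, the probability on the right side of Proposition~\ref{prop:girth} is at most $\pi_n(\theta)\sum_{u\le5\eps n}\binom nu$. Combining the two propositions and letting $\eps\to0$ gives
\begin{equation}\label{eq:sandwich}
\lambda(\theta)\ge\liminf_{n\to\infty}\frac1n\log\pi_n(\theta)\ge\Lambda_{\theta(p)}(z_p)\ge\lambda(\theta(p))\qquad\text{whenever }\theta>\theta(p).
\end{equation}
By Lemma~\ref{lem:profile}, every $\theta>\theta_+$ exceeds some $\theta(p)$, so $\lambda$ is finite on $(\theta_+,1)$. As an infimum of affine functions it is concave, and hence continuous, on this interval.

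If $\theta>\theta(q)$, then \eqref{eq:sandwich} bounds the lower limit below by $\Lambda_{\theta(q)}(z_q)=0\ge\lambda(\theta)$. If $\theta\le\theta(q)$, then every $\theta'\in(\theta_+,\theta)$ is of the form $\theta(p)$, so the lower limit is at least $\lambda(\theta')$, and we let $\theta'\uparrow\theta$. This proves both convergence statements, and shows that $\lambda$ is non-decreasing. It also shows that the infimum is attained at $z_q$ when $\theta>\theta(q)$, and at $z_p$ when $\theta=\theta(p)$.

Now suppose $\ell>r$, so $\kappa>1$. As $p\to0$, both $wp$ and $w^rp^\ell$ are of order $p^{1-\kappa}\to\infty$, and
\[
z_p(0)\sim w,\qquad I(z_p)\sim wp\,\frac{\ell-1}{\ell-r},\qquad J(z_p)\sim w^rp^\ell\,\frac{r(\ell-1)}{\ell(\ell-r)}.
\]
Consequently, uniformly in $\theta$,
\begin{equation}\label{eq:expansion}
\Lambda_\theta(z_p)=\ell(\theta-\theta_*)\log\frac wp+c(\theta)+o(1),
\end{equation}
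where
\[
c(\theta)=(1-\theta)\log\Big[\binom d\ell\frac{r(\ell-1)}{\ell-r}\Big]-\frac d2\log\frac{2(\ell-1)}{\ell-r}.
\]
Since $d/2=\ell(1-\theta_*)$, we have $c(\theta_*)=\lambda_*$. For each $p$ we have $\lim_{\theta\downarrow\theta_*}\lambda(\theta)\le\Lambda_{\theta_*}(z_p)$, and the right side tends to $\lambda_*$ as $p\to0$.

Conversely, \eqref{eq:counting} and \eqref{eq:sandwich} force $\theta(p)\ge\theta_*$, so $\theta(p)\to\theta_*$ as $p\to0$. For fixed $\theta>\theta_*$ and small $p$, \eqref{eq:sandwich} and \eqref{eq:expansion} then give $\lambda(\theta)\ge c(\theta(p))+o(1)$. Hence $\lambda(\theta)\ge\lambda_*$.
\end{proof}

\section{Edge counts of vertex sets}\label{sec:sets}

Both estimates in this section are standard; we include the proofs so that the constants can be checked. Write $\phi(t)=-t\log t$, and for $0<\alpha<1$ and $0\le x\le\alpha(1-\alpha)$ let
\[
\Phi_d(\alpha,x)=\frac d2\big(\phi(\alpha-x)+2\phi(x)+\phi(1-\alpha-x)\big)-(d-1)H(\alpha).
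\]

\begin{lem}\label{lem:cut}
If $\Phi_d(\alpha,x)<0$, then whp every set $U$ of $\lfloor\alpha n\rfloor$ vertices of $G_n$ satisfies $|\partial U|\ge dxn$.
\end{lem}

\begin{proof}
Let $u=\lfloor\alpha n\rfloor$. The expected number of $u$-sets $U$ in $P_n$ with $|\partial U|=k$ is zero unless $du-k$ is even, in which case it equals
\[
\binom nu\binom{du}k\binom{d(n-u)}k\,k!\,\frac{(du-k-1)!!\,(d(n-u)-k-1)!!}{(dn-1)!!}.
\]
By Stirling's formula this is $\exp(n\Phi_d(\alpha,k/(dn))+o(n))$, uniformly in $k\le dxn$. The derivative of $\Phi_d(\alpha,t)$ in $t$ is $\frac d2\log\frac{(\alpha-t)(1-\alpha-t)}{t^2}$, which is positive for $0<t<\alpha(1-\alpha)$. So the sum over $k\le dxn$ tends to zero.
\end{proof}

\begin{lem}\label{lem:sparse}
For each $\eta\in(0,1/2]$ there is $\xi\in(0,1/4]$ such that whp every set $U$ of at most $\xi n$ vertices of $G_n$ spans at most $(1+\eta)|U|$ edges.
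\end{lem}

\begin{proof}
Let $1\le u\le n/4$ and $k=\lceil(1+\eta)u\rceil\le2u$. If a $u$-set spans at least $k$ edges, then some $k$ of its half-edges lie in distinct pairs and have their partners in the set. In $P_n$, the expected number of such $u$-sets is therefore at most
\[
\binom nu2^{du}\Big(\frac{du}{dn-2k}\Big)^k\le\big(e2^{d+2}(u/n)^\eta\big)^u.
\]
Choose $\xi$ with $e2^{d+2}\xi^\eta\le1/2$. The sum over $u\le\xi n$ then tends to zero by dominated convergence.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:time}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $s=m(G_n)$. We only apply \eqref{eq:tally} with $u\le n/4$, and we may assume $u\le n-s$, since otherwise $s>3n/4$.

For $(d,\ell)=(5,3)$, take $\alpha=0.14$ and $x=0.0392$. To six decimal places,
\[
\phi(0.1008)+2\phi(0.0392)+\phi(0.8208)=0.647329,\qquad H(0.14)=0.404963,
\]
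so $\Phi_5(\alpha,x)<-0.001$. By Lemma~\ref{lem:cut} and \eqref{eq:tally} with $u=\lfloor\alpha n\rfloor$, whp
\[
6s\ge0.86\,n+0.196\,n=6\cdot0.176\,n.
\]
For $(d,\ell)=(6,4)$, take $\alpha=0.06$ and $x=0.0237$. Then
\[
\phi(0.0363)+2\phi(0.0237)+\phi(0.9163)=0.377848,\qquad H(0.06)=0.226968,
\]
so $\Phi_6(\alpha,x)<-0.001$. Hence whp $8s\ge2\cdot0.94\,n+0.1422\,n>8\cdot0.2527\,n$. This proves (a).

For (b), first suppose $r\ge2$. Take $\xi$ from Lemma~\ref{lem:sparse} with $\eta=1/2$, and let $u=\lfloor\xi n\rfloor$. Whp every $u$-set $U$ has $|\partial U|\ge(d-3)u$. Then \eqref{eq:tally} gives
\[
2\ell s\ge(\ell-r)n+(2r-3)u\ge(\ell-r)n+u,
\]
so we may take $\gamma=\xi/(4\ell)$.

Finally suppose $r=1$ and $d\ge5$. Consider the profile $z(y)=L-y$ on $[0,1]$. As $L\to\infty$ we have $I(z)\sim L$ and $\beta J(z)\sim dL$, so
\[
H(\theta_*)+\Lambda_{\theta_*}(z)\to H(\theta_*)+(1-\theta_*)\log(d2^{1-d}).
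\]
For $d=5$ the limit is $H(3/8)+\frac58\log\frac5{16}<-0.06$. For $d\ge6$ it is at most $\log2+\frac12\log\frac3{16}<0$. So there are $L$ and $\theta>\theta_*$ with $H(\theta)+\Lambda_\theta(z)<0$. By Proposition~\ref{prop:upper}, whp no set of size $\lfloor\theta n\rfloor$ is contagious, and hence no smaller set is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Let $K=\lceil3/\eps\rceil+1$, and assume the conclusion of Lemma~\ref{lem:sparse} with $\eta=1/K$. Let $S$ be a smallest contagious set. List the other vertices in the order in which the coalescent activates them, so that each has at least $\ell$ neighbours among the seeds and the earlier vertices. Cut this list into at most $2/\xi$ consecutive blocks, each of size at most $\xi n$.

Consider a component of the subgraph induced by a block, and suppose it has $k>K$ vertices. It has at most $k/K+1\le2k/K$ edges outside a spanning tree. Deleting one end of each of these edges leaves a forest. Root this forest, and repeatedly delete a deepest vertex whose subtree has more than $K$ vertices. After at most $k/K$ further deletions, all components have at most $K$ vertices.

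Let $X$ be the set of all deleted vertices, so $|X|\le3n/K\le\eps n$, and use $S\cup X$ as seeds. Suppose that all blocks before a block $B$ are active. In each component of $G_n[B\setminus X]$, the first inactive vertex has all its earlier neighbours active, so it is activated in the next round. Thus $B$ is active after at most $K$ more rounds, and we may take $T=K\lceil2/\xi\rceil$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:tilt}}\label{app:tilt}

Write $z=z_p$, $I=I(z)$, $J=J(z)$, $\theta=\theta(p)$ and $\theta'=\theta+\eps$, and let $a$ be as in Lemma~\ref{lem:profile}. The solution of \eqref{eq:ode} with $\theta'$ in place of $\theta$ is
\[
a_\eps(y)=\frac{1-\theta'}{1-\theta}\,a(y)+\frac{d\eps}{1-\theta}\exp\Big(-2\int_0^y\frac{dt}{z(t)}\Big).
\]
It is strictly positive on $[0,1)$, is at most $d\eps/(1-\theta)$ on $[p,q]$, and tends to zero as $y\to1$. We may therefore fix $y_*\in(q,1)$ such that $f_j(y_*)\le1$ for all $j$ and
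\begin{equation}\label{eq:ystar}
a_\eps(y_*)+\frac dJ\int_{y_*}^1y^{\ell-1}z(y)^r\,dy<\eps.
\end{equation}

Run the coalescent in continuous time on $[0,y_*]$, as follows. In state $\sigma$ at time $y$, each choice of $h$ is made at rate $z(y)V_{\sigma'}(y)/V_\sigma(y)$, where $\sigma'$ is the resulting state. Thus wasted steps occur at total rate $(A-1)/z$, and a vertex with $j$ hits receives another at rate $(d-j)f_{j+1}/f_j=-f_j'/f_j$.

The latter rates do not depend on the rest of the state. So we may sample in advance, independently for each vertex outside $S$, hit times $0<t_1<\dots<t_\ell<1$, and use them until the process halts. Multiplying rates and survival probabilities shows that their joint density is $(\ell-1)!\,z(t_\ell)^r/J$. The last hit has density $y^{\ell-1}z(y)^r/J$, and changes $A$ by $r-1$. The other hits have total intensity $(\ell-1)J^{-1}\int_y^1t^{\ell-2}z(t)^r\,dt$, and each changes $A$ by $-1$. The mean contribution of one vertex to $A$ by time $y$ is therefore $J^{-1}\int_0^yD$.

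By the Glivenko--Cantelli theorem, the total contribution of the hits is $n(1-\theta')J^{-1}\int_0^yD+o(n)$ in probability, uniformly in $y$. Up to the halting time, the number of wasted steps minus $\int_0^y(A-1)/z$ is a martingale. Its variance is $O(n)$, since there are at most $M$ steps. Doob's inequality now shows that, uniformly up to the earlier of $y_*$ and the halting time,
\[
\frac{A(y)}n=d\theta'+\int_0^y\Big((1-\theta')\frac DJ-\frac{2A}{nz}\Big)+o(1)
\]
in probability. As $z$ is bounded away from zero on $[0,y_*]$, Gronwall's inequality implies that $A/n-a_\eps\to0$ in probability, uniformly on the same interval.

Let $\cE$ be the event that
\begin{itemize}
\item $A\ge1$ throughout $[0,y_*]$;
\item $A\le2d\eps n/(1-\theta)$ throughout $[p,q]$; and
\item at most $\eps n$ half-edges are unpaired at time $y_*$.
\end{itemize}
Since $a_\eps$ is bounded away from zero on $[0,y_*]$, the above convergence and \eqref{eq:ystar} show that $\p{\cE}\to1$.

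By \eqref{eq:key}, the total jump rate in state $\sigma$ is $-V_\sigma'/V_\sigma-R_\sigma$. Consider a path with steps at times $y_1<\dots<y_k<y_*$, along which $A\ge1$, and write $\sigma(y)$ for its state at time $y$. In its probability density the factors $V_\sigma$ telescope, leaving
\[
\prod_{i=1}^kz(y_i)\cdot\frac{V_{\sigma(y_*)}(y_*)}{V_0}\cdot\exp\Big(\int_0^{y_*}R_{\sigma(y)}(y)\,dy\Big),
\]
where $V_0=z(0)^{d|S|}(\beta J)^{n-|S|}$. Our choice of $y_*$ gives $V_{\sigma(y_*)}(y_*)\le1$. Outside $[p,q]$ we have $z'=-1$, so $R_\sigma=1/z$ there. Hence, on $\cE$, the integral of $R_\sigma$ is at most $C\eps n+O(1)$, where $C$ does not depend on $\eps$. Let $Q_k$ be the number of execution paths with $k$ steps. Integrating over the times gives, for large $n$,
\begin{equation}\label{eq:change}
\frac12\le\p{\cE}\le\frac{e^{C\eps n+O(1)}}{V_0}\sum_{0\le j\le\eps n/2}Q_{M-j}\frac{I^{M-j}}{(M-j)!}.
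\end{equation}

For $j\le\eps n/2$, a path with $M-j$ steps leaves at most $\eps n$ vertices inactive. It extends to $(2j-1)!!\ge j!$ pairings, all of which lie in $\cA_{\eps n}(S)$. Distinct paths of the same length extend to disjoint sets of pairings. Therefore $Q_{M-j}\le|\cA_{\eps n}(S)|/j!$, and the sum in \eqref{eq:change} is at most
\[
|\cA_{\eps n}(S)|\,\frac{I^M}{M!}\sum_{0\le j\le\eps n/2}\binom MjI^{-j}.
\]
This last sum is at most $e^{\delta_1(\eps)n}$, where $\delta_1(\eps)\to0$ as $\eps\to0$. Using \eqref{eq:stirling}, we obtain
\[
\p{P_n\in\cA_{\eps n}(S)}\ge\frac{V_0}{(2I)^M}\,e^{-(C\eps+\delta_1(\eps))n-O(1)}.
\]
Finally, $V_0(2I)^{-M}=\exp(n\Lambda_{\theta'}(z)+O(1))$, and $\Lambda_{\theta'}(z)=\Lambda_\theta(z)+O(\eps)$. \qed

\section{Proof of Proposition~\ref{prop:girth}}\label{app:girth}

Call a cycle \emph{short} if its length is less than $g$. Loops and pairs of parallel edges count as short cycles. The constants below depend only on $d$ and $g$.

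A short cycle meets at most $C_1$ others. So a pairing with more than $\eps n$ short cycles contains $k=\lfloor\eps n/(C_1+1)\rfloor$ vertex-disjoint ones. There are at most $(d^2n)^i$ possible cycles of length $i$. Any $t\le gk$ given pairs are all present in $P_n$ with probability at most $(dn-2gk)^{-t}\le n^{-t}$. Hence the probability that $P_n$ has more than $\eps n$ short cycles is at most $(gd^{2g})^k/k!=e^{-\omega(n)}$.

Let $N(k,u)$ be the number of pairings in $\cA_u(S)$ with at most $k$ short cycles. Take such a pairing with exactly $k$ short cycles, where $1\le k\le\eps n$, and fix a pair $\{h_1,h_2\}$ on a short cycle. Choose an ordered pair $(h_3,h_4)$ of the pairing which lies on no short cycle and is at distance at least $g$ from $\{h_1,h_2\}$. For large $n$ there are at least $dn-2gk-O(1)\ge n$ choices. Replace the two pairs by $\{h_1,h_3\}$ and $\{h_2,h_4\}$.

This switching destroys a short cycle. It creates none: a cycle through a new pair contains a path of old edges which joins $\{h_1,h_2\}$ to $\{h_3,h_4\}$ or joins $h_3$ to $h_4$, and any such path has length at least $g-1$. The new pairing lies in $\cA_{u+4}(S)$, since we may add the vertices of $h_1,\dots,h_4$ to the seeds, and all other vertices keep their neighbours.

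In the new pairing, $h_1$ and $h_2$ are still within distance $g$ of one another, and they determine $h_3$ and $h_4$. So each pairing arises from at most $C_2n$ switchings. It follows that
\[
N(k,u)\le N(k-1,u)+C_2N(k-1,u+4)\le(1+C_2)N(k-1,u+4).
\]
Iterating gives $N(\lfloor\eps n\rfloor,\eps n)\le(1+C_2)^{\eps n}N(0,5\eps n)$, which together with the first estimate proves the proposition. \qed

\end{document}
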